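\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\cvx}{Cvx}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A log-concave rearrangement for all anisotropic total variations}
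\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every probability density of bounded variation can be replaced by one log-concave density without increasing any anisotropic total variation, any convex potential energy or any $L^q$ norm. It follows that the log-concave densities are exactly the minimal elements for the convex order, applied at once to a function and to its surface area measures. We also prove a version for sections through the barycenter. For sets, these results give two approximate answers to Almgren's question on equilibrium crystals, for all surface tensions and potentials simultaneously. The question itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E\subseteq\RR^n$, $n\ge2$, be a bounded set of finite perimeter and positive volume. Its surface area measure $S_E$ is the image of the perimeter measure under the outer unit normal. This measure records all the anisotropic perimeters of $E$: if $L$ is a convex body with support function $h_L$, then
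\[
\per_L(E)=\int_{\Sph^{n-1}}h_L\dd S_E .
\]
There are two classical ways to trade $E$ for a convex set. Minkowski's existence theorem (see \cite{Schneider}) gives a convex body with the same surface area measure. This keeps every perimeter, but forgets where $E$ was. The convex hull stays inside every convex container of $E$, but may have a much larger perimeter. We will show that both kinds of information can be controlled by a single replacement, provided we allow it to be a log-concave function.

We need some notation. Let $\cvx_n$ be the class of proper lower semi-continuous convex functions $\RR^n\to(-\infty,\infty]$. By a log-concave function we mean $e^{-\phi}$ with $\phi\in\cvx_n$. Let $\BB_n$ be the class of integrable functions $f\ge0$ of bounded variation on $\RR^n$ with $\int|x|f<\infty$, considered up to null sets. We call $f\in\BB_n$ a \emph{density} if $\int f=1$, and then write $\ent(f)=-\int f\log f$.

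\begin{defn}
For $f\in\BB_n$ write $Df=\nabla f\dd x+\sigma_f|D^sf|$, where $D^sf$ is the singular part of the derivative and $|\sigma_f|=1$.
\begin{enumerate}
\item The surface area measures of $f$ are $\mu_f=(-\nabla f/f)_\sharp(f\dd x)$ on $\RR^n$ and $\nu_f=(-\sigma_f)_\sharp|D^sf|$ on $\Sph^{n-1}$.
\item For $H\in\cvx_n$ with recession function $H_\infty$ we set
\[
\TV_H(f)=\int_{\RR^n}H\dd\mu_f+\int_{\Sph^{n-1}}H_\infty\dd\nu_f .
\]
\end{enumerate}
\end{defn}

The choice $H=h_L$ gives the anisotropic total variation $\TV_L(f)$, and $\TV_L(\oo_E)=\per_L(E)$. For the Euclidean ball we write $\TV(f)$. Quadratic forms $H$ give the Fisher information matrix. For log-concave $f$ the two measures go back to Colesanti and Fragal\`a \cite{CF}, and the functionals $\TV_H$ are the first variations of the integral. Indeed, write $(f\star g)(x)=\sup_yf(y)g(x-y)$ and $(t\cdot g)(x)=g(x/t)^t$, and let $\psi^*$ be the Legendre transform of $\psi$. Then the main result of \cite{Rotem} reads as follows:

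\begin{thm}[Rotem]\label{thm:rotem}
Let $f$ and $g=e^{-\psi}$ be log-concave, with $0<\int f<\infty$. Then $f\in\BB_n$ and
\[
\lim_{t\to0^+}\frac{\int f\star(t\cdot g)-\int f}{t}=\TV_{\psi^*}(f).
\]
\end{thm}

We will compare densities through their position and through their surface area measures:

\begin{defn}
For densities $f,g$ we write $g\cx f$ if $\int Vg\le\int Vf$ for all $V\in\cvx_n$. We write $g\preceq f$ if $g\cx f$ and in addition $\TV_H(g)\le\TV_H(f)$ for all $H\in\cvx_n$.
\end{defn}

The two requirements pull in opposite directions. The first asks $g$ to be more concentrated than $f$, and the second asks it to be flatter. Each of them separately is known to have a log-concave solution. For the first one may take the log-concave projection of D\"umbgen, Samworth and Schuhmacher \cite{DSS}. For the second one may solve the functional Minkowski problem, as was done by Cordero-Erausquin and Klartag \cite{CK} and by Falah and Rotem \cite{FR}. Related constructions are the body of Lutwak, Yang and Zhang \cite{LYZ} and, on the line, the projection of Feng, Kao, Xu and Samworth \cite{FKXS}.

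It is also well known that a \emph{fixed} energy of the form $\TV_H(f)+\int Vf$ tends to have log-concave minimizers. The model result is due to Brascamp and Lieb \cite{BL}. General methods were developed by Korevaar \cite{Kor} and by Alvarez, Lasry and Lions \cite{ALL}, and anisotropic perimeters were treated by Caselles and Chambolle \cite{CC}. In all these results the log-concave function depends on $H$ and $V$. Our main theorem provides a competitor that does not:

\begin{thm}\label{thm:main}
For every density $f\in\BB_n$ there is a log-concave density $\tilde f\preceq f$. It can be chosen so that $\|\tilde f\|_q\le\|f\|_q$ for all $1\le q\le\infty$ and $\ent(\tilde f)\ge\ent(f)$.
\end{thm}

Thus one may restrict to log-concave functions in any minimization problem whose objective and constraints are monotone in these quantities. There may be infinitely many constraints, and the problem need not be convex. The theorem also characterizes log-concavity:

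\begin{cor}\label{cor:minimal}
Let $f\in\BB_n$ be a density.
\begin{enumerate}
\item $f$ is log-concave if and only if the only density $g\preceq f$ is $f$ itself.
\item Among the densities $g\preceq f$ there is a unique one of largest entropy, and it is log-concave.
\end{enumerate}
\end{cor}

The second part defines a canonical retraction onto the log-concave densities, which commutes with invertible affine maps. Our second theorem shows that the dimension can be lowered at the same time:

\begin{thm}\label{thm:section}
Let $F\in\BB_{n+k}$ be a density whose barycenter lies in $\RR^n\times\{0\}$, and let $\pi:\RR^n\times\RR^k\to\RR^n$ be the projection. Then there is a log-concave density $f$ on $\RR^n$ such that
\[
\int_{\RR^n}V(x,0)f(x)\dd x\le\int_{\RR^{n+k}}VF\qquad\text{and}\qquad\TV_H(f)\le\TV_{H\circ\pi}(F)
\]
for all $V\in\cvx_{n+k}$ and all $H\in\cvx_n$.
\end{thm}

The closest statement we know is the Cheeger principle for convex sections in the work of Guo, Fang and Lu \cite{GFL} on vector balancing. It concerns finitely many directional variations and a constraint on the support. The idea of merging several variations into one by means of multipliers appears there, and we use it too. The convex order and convex functionals of $\nabla\log f$ are also studied together by Ercan \cite{Ercan}.

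Our motivation was a question attributed to Almgren: if $V$ is convex, must a minimizer of $\per_L(E)+\int_EV$ among sets of given volume be convex? Positive answers are known in the plane and for small or large volumes, under various assumptions; see \cite{McCann,FM,CC} and the account in \cite{BDG}. For sets we obtain:

\begin{cor}\label{cor:sets}
Let $E\subseteq\RR^n$, $n\ge2$, be a bounded set of finite perimeter with $|E|>0$. There are log-concave functions $u$ and $v$, both of integral $|E|$, such that for all $V\in\cvx_n$ and all convex bodies $L$:
\begin{enumerate}
\item $0\le u\le1$, \ $\int Vu\le\int_EV$ \ and \ $\TV_L(u)\le\per_L(E)$.
\item $|\{v>0\}|\le|E|$, \ $\int Vv\le\int_EV$ \ and \ $\TV_L(v)\le2\per_L(E)$.
\end{enumerate}
\end{cor}

A function of integral $|E|$ which is bounded by $1$, and whose support has volume at most $|E|$, is an indicator. Each part of the corollary gives one of these two properties. Part (1) settles the convex relaxation of Almgren's problem, and part (2) keeps the volume of the support at a cost that does not depend on the dimension. We were not able to answer the original question.

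In Section \ref{sec:minimizers} we study one regular energy at a time. The method there is Korevaar's, and we include the proofs because we need global bounds and a stability estimate. In Section \ref{sec:proof} we pass to all energies at once by a topological argument, and deduce the results above. We first collect some basic facts. Write $\BB_n(M)$ for the set of $f\in\BB_n$ with $\int(1+|x|)f+\TV(f)\le M$.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item Every $f\in\BB_n$ belongs to $L^q$ for some $q>1$, and $\int f|\log f|<\infty$.
\item $\BB_n(M)$ is compact in $L^1$, and a nonzero $L^1$ limit of log-concave functions is log-concave.
\item If $H$ is convex and Lipschitz, then $\TV_H$ is convex, is lower semi-continuous on $\BB_n(M)$, and does not increase under convolution with a Gaussian density.
\item In the definition of $\preceq$, and in Theorem \ref{thm:section}, it is enough to test Lipschitz functions $H$, and Lipschitz functions $V$ that are bounded from below.
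\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the Sobolev inequality and the bound $-f\log f\le|x|f+e^{-|x|}$. In (2), compactness follows from the compactness theorem for $BV$, since the first moment controls the tails. For the second claim pass to an almost everywhere convergent subsequence, and note that the inequality defining log-concavity is preserved by lower limits.

For (3), note that $\TV_H(f)$ is the integral of the sublinear function $(a,p)\mapsto aH(p/a)$, extended by $H_\infty(p)$ at $a=0$, against the vector measure $(f\dd x,-Df)$. This gives convexity, and the claim about convolutions follows by Jensen's inequality. If $H$ is affine then $\TV_H(f)=H(0)\int f$. Hence we may assume $H\ge0$, and lower semi-continuity is Reshetnyak's theorem \cite[Theorem 2.38]{AFP}.

Finally, every function in $\cvx_n$ is an increasing limit of maxima of finitely many affine functions, and the recession functions increase to its recession function. Monotone convergence therefore reduces (4) to Lipschitz $H$ and $V$. Now apply dominated convergence to $\max(V,-j)$ as $j\to\infty$.
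\end{proof}

\section{Log-concave minimizers}\label{sec:minimizers}

Let $H:\RR^n\to\RR$ and $W:\RR^n\times\RR\to\RR$ be convex and Lipschitz. For $f\in\BB_n$ define
\begin{equation}\label{eq:energy}
\EE_{H,W}(f)=\TV_H(f)+\int_{\RR^n}\int_0^{f(x)}W(x,-\log r)\dd r\dd x .
\end{equation}
This is finite by Proposition \ref{prop:basic}. If $W(x,s)=V(x)$ the second term is $\int Vf$. The dependence on $s$ will be used for the entropy and the $L^q$ norms.

\begin{defn}
Fix $0<\epsilon\le M$. The pair $(H,W)$ is \emph{regular} if both functions are smooth, convex and $M$-Lipschitz, and
\[
|H(0)|\le M,\qquad\nabla^2H>0,\qquad\partial_sW\le-\epsilon,\qquad W(x,s)\ge\epsilon(|x|-s)-M .
\]
\end{defn}

Put $G(p)=\langle p,\nabla H(p)\rangle-H(p)$. In terms of $\phi=-\log f$, the Euler--Lagrange equation of \eqref{eq:energy} is
\begin{equation}\label{eq:pde}
\dv\bigl(\nabla H(\nabla\phi)\bigr)-G(\nabla\phi)+W(x,\phi)=0 .
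\end{equation}
We say that a $C^2$ solution on $\RR^n$ is \emph{tame} if $\nabla\phi$, $\nabla^2\phi$ and $W(x,\phi(x))$ are bounded.

\begin{lem}\label{lem:existence}
If $(H,W)$ is regular then \eqref{eq:pde} has a tame solution. It satisfies $|\nabla\phi|\le M/\epsilon$ and $\phi(x)\ge|x|-C$, where $C$ depends only on $n$, $M$ and $\epsilon$.
\end{lem}

\begin{proof}
We begin with an a priori estimate, in which we only assume that $W$ is smooth and $M$-Lipschitz and that $\partial_sW\le-\epsilon$. Let $\phi$ be a $C^2$ solution with $|\nabla\phi|\le M/\epsilon$. Then $\omega(x)=W(x,\phi(x))$ is Lipschitz. Integrating \eqref{eq:pde} and using $|\nabla H|\le M$, we see that the averages of $\omega$ over unit balls are uniformly bounded. Hence
\begin{equation}\label{eq:omega}
|W(x,\phi(x))|\le C_1\qquad\text{and so}\qquad\epsilon|\phi(x)|\le C_1+|W(x,0)|,
\end{equation}
with $C_1=C_1(n,M,\epsilon)$. On the range of $\nabla\phi$ the equation $\dv(\nabla H(\nabla\phi))=G(\nabla\phi)-\omega$ is uniformly elliptic. The interior H\"older estimate for the gradient and the Schauder estimate \cite[Chapters 13 and 6]{GT} then bound $\nabla\phi$ in $C^{1,\alpha}$ on every unit ball. The exponent and the bound depend only on $n$, $M$, $\epsilon$ and $H$.

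Next we solve a periodic problem. For $R>0$ let $\sigma_R(x)=(R\sin(x_i/R))_{i=1}^n$, which is a $1$-Lipschitz map. For $0\le t\le1$ consider \eqref{eq:pde} on the torus $\RR^n/2\pi R\mathbb{Z}^n$, with $W$ replaced by
\[
W_t(x,s)=(1-t)\bigl(G(0)-\epsilon s\bigr)+tW(\sigma_R(x),s).
\]
For $t=0$ we have the solution $\phi=0$. The linearized operator is elliptic and its zeroth order coefficient is at most $-\epsilon$. It is therefore invertible, and the set of $t$ for which a smooth solution exists is open. To see that it is closed, differentiate the equation in a unit direction $e$. At a maximum point of $\partial_e\phi$ we get $\epsilon\,\partial_e\phi\le|\nabla_xW_t|\le M$. Thus $|\nabla\phi|\le M/\epsilon$, and the a priori estimate applies. So there is a solution $\phi_R$ for $t=1$.

The a priori estimate is locally uniform in $R$, and $\sigma_R(x)\to x$ as $R\to\infty$. A subsequence of the $\phi_R$ therefore converges in $C^2_{\mathrm{loc}}$ to a tame solution of \eqref{eq:pde}. The lower bound on $\phi$ follows from $\epsilon(|x|-\phi)-M\le W(x,\phi)\le C_1$.
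\end{proof}

The next lemma is the concavity maximum principle of \cite{Kor}, in a form that involves three solutions.

\begin{lem}\label{lem:convex}
Let $(H,W)$, $(H,W_1)$ and $(H,W_2)$ be regular pairs, with tame solutions $\phi$, $\phi_1$ and $\phi_2$. Fix $0<t<1$ and assume that
\[
W\bigl((1-t)\xi+t\zeta\bigr)\le(1-t)W_1(\xi)+tW_2(\zeta)\qquad\text{for all }\xi,\zeta\in\RR^{n+1}.
\]
Then $\phi((1-t)x+ty)\le(1-t)\phi_1(x)+t\phi_2(y)$ for all $x,y\in\RR^n$. In particular, tame solutions are convex.
\end{lem}

\begin{proof}
Write $z=(1-t)x+ty$, $\bar s=(1-t)\phi_1(x)+t\phi_2(y)$ and $\Theta(x,y)=\phi(z)-\bar s$. Wherever $\Theta>0$ we have
\begin{equation}\label{eq:theta}
\epsilon\Theta\le W(z,\bar s)-W(z,\phi(z))\le(1-t)W_1(x,\phi_1(x))+tW_2(y,\phi_2(y))-W(z,\phi(z)).
\end{equation}
In particular $\Theta$ is bounded from above. Suppose that $\sup\Theta>0$, and let $(x,y)$ maximize $\Theta-\delta(1+|x|^2+|y|^2)^{1/2}$. As $\delta\to0$ we have at these points $\Theta\to\sup\Theta$, $|\nabla\Theta|\le\delta$ and $\nabla^2\Theta\le\delta I$.

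The bound on $\nabla\Theta$ shows that $\nabla\phi_1(x)$ and $\nabla\phi_2(y)$ differ from $p=\nabla\phi(z)$ by $O(\delta)$. Testing $\nabla^2\Theta$ on vectors of the form $(e,e)$ gives
\[
A:=\nabla^2\phi(z)-(1-t)\nabla^2\phi_1(x)-t\nabla^2\phi_2(y)\le2\delta I .
\]
Now use the three equations. Since all gradients and Hessians are bounded, the right hand side of \eqref{eq:theta} equals $\tr(\nabla^2H(p)A)+O(\delta)$, which is at most $O(\delta)$. Letting $\delta\to0$ we reach a contradiction.
\end{proof}

The vector field $\nabla H(\nabla\phi)$ lets us compare $e^{-\phi}$ with an arbitrary function of bounded variation:

\begin{prop}\label{prop:minimizer}
Let $(H,W)$ be regular, let $\phi$ be given by Lemma \ref{lem:existence}, and set $\rho=e^{-\phi}$. Then $\rho$ is log-concave, and every $f\in\BB_n$ satisfies
\begin{equation}\label{eq:calibration}
\TV_H(f)\ge-\int W(x,\phi(x))f(x)\dd x ,
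\end{equation}
with equality when $f$ is a multiple of $\rho$. Moreover,
\begin{equation}\label{eq:stability}
\EE_{H,W}(f)\ge\EE_{H,W}(\rho)+\epsilon\int\bigl(\sqrt f-\sqrt\rho\bigr)^2 .
\end{equation}
\end{prop}

\begin{proof}
Log-concavity is Lemma \ref{lem:convex}. The field $\Phi=\nabla H(\nabla\phi)$ is $C^1$, and both $\Phi$ and $\dv\Phi$ are bounded. By convexity, for all $x$ and $p$ we have $H(p)\ge\langle p,\Phi(x)\rangle-G(\nabla\phi(x))$, with equality at $p=\nabla\phi(x)$. Hence also $H_\infty(p)\ge\langle p,\Phi(x)\rangle$. It follows that
\[
\TV_H(f)\ge-\int\langle\Phi,\dd Df\rangle-\int G(\nabla\phi)f=\int\bigl(\dv\Phi-G(\nabla\phi)\bigr)f ,
\]
with equality for multiples of $\rho$. By \eqref{eq:pde} this is \eqref{eq:calibration}. Using it for $f$ and for $\rho$, and then using $\partial_sW\le-\epsilon$, we get
\begin{align*}
\EE_{H,W}(f)-\EE_{H,W}(\rho)&\ge\int\!\!\int_{\rho(x)}^{f(x)}\bigl(W(x,-\log r)-W(x,-\log\rho(x))\bigr)\dd r\dd x\\
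&\ge\epsilon\int\Bigl(f\log\frac f\rho-f+\rho\Bigr).
\end{align*}
The elementary inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ gives \eqref{eq:stability}.
\end{proof}

\section{Completing the proofs}\label{sec:proof}

Call the energy $\EE_{H,W}$ \emph{admissible} if $H$ and $W$ are convex and Lipschitz, and $W$ is bounded from below and non-increasing in $s$. Admissible energies are lower semi-continuous on $\BB_n(M)$, by Proposition \ref{prop:basic} and Fatou's lemma. To regularize them we use the energy $\EE_0$ associated with
\[
H_0(p)=\sqrt{1+|p|^2},\qquad W_0(x,s)=\sqrt{1+|x|^2}-s .
\]
Explicitly,
\[
\EE_0(f)=\TV_{H_0}(f)+\int\Bigl(\sqrt{1+|x|^2}\,f+f\log f-f\Bigr)\ge-\int e^{-|x|}\dd x=:-c_n .
\]
The following proposition says that if each average of a family of constraints can be satisfied by some density, then one log-concave density satisfies all of them.

\begin{prop}\label{prop:selection}
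Let $(\EE_i)_{i\in I}$ be admissible energies and let $(b_i)_{i\in I}$ be real numbers. Assume that the family contains $\TV(f)$ and $\int|x|f$, as well as $\pm\int f$ with the numbers $\pm1$. Assume also that there is $b_0\in\RR$ such that
\begin{equation}\label{eq:hypothesis}
\inf\Bigl\{\epsilon\EE_0(f)+\sum_i\theta_i\EE_i(f):\ f\text{ is a density}\Bigr\}\le\epsilon b_0+\sum_i\theta_ib_i
\end{equation}
for every $\epsilon>0$ and every finitely supported probability vector $\theta$ on $I$. Then there is a log-concave density $\rho$ with $\EE_i(\rho)\le b_i$ for all $i\in I$.
\end{prop}

\begin{proof}
Fix $0<\eta<1/6$ and a finite set $J\subseteq I$ containing the four special energies. It is enough to find a log-concave $\rho\in\BB_n$ with
\begin{equation}\label{eq:finite}
\EE_j(\rho)\le b_j+3\eta\qquad\text{for all }j\in J.
\end{equation}
Indeed, such functions have integral at least $1/2$ and lie in a fixed $\BB_n(M)$. By Proposition \ref{prop:basic} they form a compact subset of $L^1$. As $J$ and $\eta$ vary these sets have the finite intersection property, and any common point is as required.

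Mollifying the integrands and subtracting small constants, we find admissible energies $\widetilde\EE_j$ with smooth integrands such that
\[
\EE_j(f)-\eta\int f\le\widetilde\EE_j(f)\le\EE_j(f).
\]
The energies $\pm\int f$ are left unchanged. Choose $\epsilon>0$ with $\epsilon|b_0+c_n|\le\eta$. Let $\Delta$ be the simplex of probability vectors on $J$, and for $\theta\in\Delta$ set
\[
\EE^\theta=\epsilon\EE_0+\sum_{j\in J}\theta_j\widetilde\EE_j .
\]
This energy comes from a regular pair, with constants that do not depend on $\theta$. Let $\rho_\theta$ be its log-concave minimizer, given by Proposition \ref{prop:minimizer}.

We claim that $\theta\mapsto\rho_\theta$ is continuous in $L^1$. By Lemma \ref{lem:existence} we have $\rho_\theta\le Ce^{-|x|}$ and $|\nabla\rho_\theta|\le C\rho_\theta$, uniformly in $\theta$. Hence all the $\rho_\theta$ lie in one set $\BB_n(M')$, and the numbers $\widetilde\EE_j(\rho_\theta)$ are bounded. Apply \eqref{eq:stability} to $\EE^\theta$ with $f=\rho_{\theta'}$, and to $\EE^{\theta'}$ with $f=\rho_\theta$. Adding the two inequalities gives
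\[
2\epsilon\int\bigl(\sqrt{\rho_\theta}-\sqrt{\rho_{\theta'}}\bigr)^2\le\sum_{j\in J}(\theta_j-\theta_j')\bigl(\widetilde\EE_j(\rho_{\theta'})-\widetilde\EE_j(\rho_\theta)\bigr)\le C'|\theta-\theta'| ,
\]
which proves the claim. Consequently the sets
\[
A_j=\bigl\{\theta\in\Delta:\ \widetilde\EE_j(\rho_\theta)\le b_j+\eta\bigr\}
\]
are closed.

Since $\rho_\theta$ minimizes $\EE^\theta$ over $\BB_n$, assumption \eqref{eq:hypothesis} gives
\[
\sum_{j\in J}\theta_j\bigl(\widetilde\EE_j(\rho_\theta)-b_j\bigr)\le\epsilon\bigl(b_0-\EE_0(\rho_\theta)\bigr)\le\eta .
\]
So every $\theta$ belongs to some $A_j$ with $\theta_j>0$. In other words, each face of $\Delta$ is covered by the sets $A_j$ indexed by its vertices. The lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} states that closed sets with this property have a common point $\theta$. For this $\theta$ we have $\int\rho_\theta\le1+\eta$, and therefore $\EE_j(\rho_\theta)\le b_j+\eta+\eta(1+\eta)$ for all $j\in J$. This proves \eqref{eq:finite}.
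\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:selection} to the family of all admissible energies, with $b_i=\EE_i(f)$ and $b_0=\EE_0(f)$. The density $f$ itself shows that \eqref{eq:hypothesis} holds. We obtain a log-concave density $\tilde f$ with $\EE(\tilde f)\le\EE(f)$ for every admissible $\EE$. Taking $W=0$, and then $H=0$ and $W=V(x)$, we get $\tilde f\preceq f$ by Proposition \ref{prop:basic}(4).

For $1<q<\infty$ let $w(s)=qe^{-(q-1)s}$, so that $\int_0^aw(-\log r)\dd r=a^q$. Let $w_j$ agree with $w$ on $[-j,\infty)$, and with its tangent line at $-j$ on $(-\infty,-j]$. The pair $H=0$, $W=w_j(s)$ gives an admissible energy, and $0\le w_j\nearrow w$. Hence $\int\tilde f^q\le\int f^q$. The case $q=\infty$ follows by letting $q\to\infty$. Finally, $(f^q-f)/(q-1)$ decreases to $f\log f$ as $q\searrow1$, and likewise for $\tilde f$. This gives $\ent(\tilde f)\ge\ent(f)$.
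\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
We use the energies $\TV_H(f)$ with the numbers $\TV_{H\circ\pi}(F)$, and the energies $\int V(x,0)f$ with the numbers $\int VF$. Here $H$ and $V$ range over convex Lipschitz functions, with $V$ bounded from below. By Propositions \ref{prop:selection} and \ref{prop:basic}(4) we only need to check \eqref{eq:hypothesis}. A convex combination of our energies is described by one such $H$ and one such $V$. For $a\in\RR^k$ define
\[
\Lambda(a)=\inf\Bigl\{\epsilon\EE_0(f)+\TV_H(f)+\int V(x,a)f(x)\dd x:\ f\text{ is a density}\Bigr\}.
\]
We must show that $\Lambda(0)\le\epsilon b_0+\TV_{H\circ\pi}(F)+\int VF$, with $b_0$ depending only on $F$.

The function $\Lambda$ is Lipschitz, and we claim that it is convex. Mollifying $H$ and $V$ changes it by a uniformly small amount, so we may assume that they are smooth. Let $\phi_a$ be the solution given by Lemma \ref{lem:existence} for the regular pair $(\epsilon H_0+H,\ \epsilon W_0+V(\cdot,a))$. By \eqref{eq:calibration}, the expression inside the infimum is at least
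\[
\epsilon\int f(\phi_a+\log f)-\epsilon\ge-\epsilon\log\int e^{-\phi_a}-\epsilon ,
\]
and both inequalities are equalities when $f$ is proportional to $e^{-\phi_a}$. So the right hand side equals $\Lambda(a)$. By Lemma \ref{lem:convex} the function $(x,a)\mapsto\phi_a(x)$ is convex. Marginals of log-concave functions are log-concave \cite{Prekopa}, and the claim follows.

For $0<\delta\le1$ let $F_\delta$ be the convolution of $F$ with the centered Gaussian of covariance $\delta I$. Write $F_\delta(x,a)=m(a)f_a(x)$, where $m$ is the marginal on $\RR^k$. Then $m$ has barycenter $0$, and $f_a$ is a density in $\BB_n$ for almost every $a$. By Jensen's inequality and Fubini's theorem,
\[
\Lambda(0)\le\int\Lambda(a)m(a)\dd a\le\epsilon\int\EE_0(f_a)m(a)\dd a+\TV_{H\circ\pi}(F_\delta)+\int VF_\delta .
\]
The first integral on the right equals
\[
\TV_{H_0\circ\pi}(F_\delta)+\int\sqrt{1+|x|^2}\,F_\delta-\ent(F_\delta)+\ent(m)-1 .
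\]
Convolution does not increase $\TV_{H_0\circ\pi}$ and does not decrease the entropy, and $\ent(m)\le\int|a|m+c_k$. Hence this quantity is bounded by a number $b_0$ that depends only on $F$. Since $\TV_{H\circ\pi}(F_\delta)\le\TV_{H\circ\pi}(F)$ and $\int VF_\delta\to\int VF$, we finish by letting $\delta\to0$.
\end{proof}

We turn to the corollaries. The first variation formula is what shows that a log-concave density cannot be improved.

\begin{proof}[Proof of Corollary \ref{cor:minimal}]
If $f$ is minimal then $f=\tilde f$ is log-concave. Conversely, let $f=e^{-\phi}$ be log-concave and let $g\preceq f$. Assume first that $g$ is log-concave too. The Pr\'ekopa--Leindler inequality gives
\[
\int g\star(t\cdot f)\ge\Bigl(\int\tfrac1{1-t}\cdot g\Bigr)^{1-t}=\Bigl((1-t)^{-n}\int g^{1/(1-t)}\Bigr)^{1-t},
\]
while $\int f\star(t\cdot f)=(1+t)^n\int f^{1+t}$. Differentiating at $t=0$ and using Theorem \ref{thm:rotem}, we find that
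\[
n-\ent(g)\le\TV_{\phi^*}(g)\le\TV_{\phi^*}(f)=n-\ent(f).
\]
On the other hand $\int\phi g\le\int\phi f=\ent(f)$. Therefore $\int g\log(g/f)\le\ent(f)-\ent(g)\le0$, which forces $g=f$. For general $g$ we apply this to $\tilde g\preceq g\preceq f$, and get $f=\tilde g\cx g\cx f$. The convex order is antisymmetric, so again $g=f$.

For (2), the set $\{g:g\preceq f\}$ is convex and compact in $L^1$ by Proposition \ref{prop:basic}. On this set $\int|x|^{1/2}g$ is continuous, because the first moments are bounded. Fatou's lemma, applied to $g\log g+|x|^{1/2}g+e^{-|x|^{1/2}}\ge0$, then shows that the entropy is upper semi-continuous. Being strictly concave, it has a unique maximizer $g$. Since $\tilde g\preceq f$ and $\ent(\tilde g)\ge\ent(g)$, we have $g=\tilde g$.
\end{proof}

For sets we need the following consequence of Theorem \ref{thm:section}. The product used in its proof comes from Lieb's theorem on the first eigenvalue of an intersection of two domains \cite{Lieb}. There the relative position of the two domains depends on the energy, while here it is enough to align the barycenters.

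\begin{cor}\label{cor:meet}
Let $f_1,f_2\in\BB_n$ be densities with the same barycenter. Then there is a log-concave density $f$ such that $f\cx f_1$, $f\cx f_2$, and
\[
\TV_L(f)\le\TV_L(f_1)+\TV_L(f_2)\qquad\text{for every convex body }L.
\]
\end{cor}

\begin{proof}
The density $F(x,a)=f_1(x)f_2(x-a)$ belongs to $\BB_{2n}$, and its barycenter lies in $\RR^n\times\{0\}$. In the variables $(x,x-a)$ the measure $D_xF$ becomes $Df_1\otimes f_2+f_1\otimes Df_2$. Since $h_L$ is sublinear, $\TV_{h_L\circ\pi}(F)\le\TV_L(f_1)+\TV_L(f_2)$. Now apply Theorem \ref{thm:section}, with potentials of the form $V(x)$ and $V(x-a)$.
\end{proof}

The right hand side cannot be multiplied by a constant smaller than $1$. To see this take $L=[-1,1]^2$, and let $f_1$ and $f_2$ be uniform on $[-1,1]\times[-R,R]$ and $[-R,R]\times[-1,1]$. Then $\TV_L(f_i)=1+1/R$. The density $f$ must be supported in $L$, so $\TV_L(f)\ge-\int\langle x,\dd Df\rangle=2$.

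\begin{proof}[Proof of Corollary \ref{cor:sets}]
Let $f_1=\oo_E/|E|$. Part (1) is Theorem \ref{thm:main}, with $u=|E|\tilde f_1$.

For (2), note that $S_E$ is centered. It is not concentrated on a great subsphere, since otherwise $\oo_E$ would be constant in some direction. By Minkowski's theorem $S_E=S_K$ for a convex body $K$. The Wulff inequality \cite[Chapter 20]{Maggi} gives
\[
n|K|=\per_K(K)=\per_K(E)\ge n|K|^{1/n}|E|^{(n-1)/n},
\]
so $r=|E|/|K|\le1$. Let $B$ be the translate of $rK$ that has the same barycenter as $E$, and let $f_2=\oo_B/|B|$. Then $|B|=r^{n-1}|E|\le|E|$, and for every $L$
\[
\TV_L(f_2)=\frac{\per_L(K)}{r|K|}=\TV_L(f_1).
\]
Let $f$ be given by Corollary \ref{cor:meet}. Since $f\cx f_2$ it is supported in $B$, and $v=|E|f$ has all the required properties.
\end{proof}

Our argument stops short of Almgren's question for a definite reason. To force $u$ to be an indicator one would like to reward concentration, that is, to allow $\partial_sW>0$. Both Lemma \ref{lem:convex} and Proposition \ref{prop:minimizer} use the opposite sign. It would be interesting to know the best constant that can replace $2$ in Corollary \ref{cor:sets}.

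\end{document}
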